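# The Whittaker model of the derived center of the quantum group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sevostyanov identified the center of $U_h(\mathfrak g)$ with the degree zero component of the graded Hecke algebra $Hk^*$ of a non-singular character. We compute the whole algebra $Hk^*$, for every simple Lie algebra, over every field and for every nonzero value of the parameter $q$. If $q$ is not a root of unity, it is the tensor product of the center with an exterior algebra on $\operatorname{rank}\mathfrak g$ generators. If $q$ is a root of unity of any order, it is the tensor product of an explicit quotient of the center with an exterior algebra on one generator for each positive root. We also show that every element of $Hk^*$ comes from the Hochschild cohomology of the quantum group. At roots of unity this last statement is proved in characteristic different from $2$, and also from $3$ in type $G_2$.

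## Introduction

Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$ with $N$ positive roots. Kostant [K] realized the center of $U(\mathfrak g)$ as the endomorphism algebra of the module induced from a non-singular character of $\mathfrak n_+$. In his thesis [S1] Sevostyanov carried this over to quantum groups. He replaced $U(\mathfrak n_+)$ by a subalgebra $A$ attached to a Coxeter element, which has non-singular characters $\chi$. To the triple $(U,A,\chi)$ he associated a graded Hecke algebra
$$Hk^*=\operatorname{Ext}^*_U(Y_\chi,Y_\chi),\qquad Y_\chi=U\otimes_A\chi .$$
His main theorem states that for $U=U_h(\mathfrak g)$, over $\mathbb C[[h]]$, the center of $U$ maps isomorphically onto $Hk^0$.

For Lie algebras the components of positive degree vanish. For quantum groups with a numerical parameter they need not vanish, as Sevostyanov showed by the example of $\mathfrak{sl}_2$ [S2, §13]. As far as we know they have not been computed in higher rank. The goal of this paper is to determine $Hk^*$ in all degrees and at all parameters.

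Let $\Bbbk$ be any field and $q\in\Bbbk^\times$. Let $U$ be the specialization at $q$ of the De Concini–Procesi form of the simply connected quantum group, and let $Z$ be its center. This is the usual $U_q(\mathfrak g)$, without divided powers, unless $q^2$ has order at most $\max d_i\le 3$. The Coxeter element and the non-singular character are arbitrary. All exterior algebras below are generated in degree one.

**Theorem A.** *If $q$ is not a root of unity, then $Hk^*\cong Z\otimes\bigwedge(\Bbbk^{r})$ as graded $Z$-algebras.*

**Theorem B.** *If $q$ is a root of unity, the $N$ central elements $g_\beta$ of (4.2) form a regular sequence in $U$. Put $\bar Z=Z/(g_\beta)$. Then*
$$Hk^*\cong\bar Z\otimes\textstyle\bigwedge(\Bbbk^{N})$$
*as graded $Z$-algebras. Moreover $U/(g_\beta)\cong\operatorname{Mat}_d(\bar Z)$, with $d$ given by (4.3).*

In particular $Z\to Hk^0$ is surjective for every $\Bbbk$ and $q$. The center is the degree zero part of the Hochschild cohomology $HH^*(U)$, the derived center, and the surjectivity extends to all degrees.

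**Theorem C.** *The natural homomorphism $HH^*(U)\to Hk^*$ is surjective if $q$ is not a root of unity. It is surjective for every $q$ if the numbers $2d_i$ are nonzero in $\Bbbk$.*

We have not proved Theorem C at roots of unity in the excluded characteristics. Theorems A and B have no such restriction.

The degree zero part of Theorem A is the numerical form of the theorem of [S1]; we include a short proof because we need it. Sevostyanov later proved a Skryabin equivalence for equivariant modules ([S3], [S4, Theorem 5.2.1]). It is formulated for a different algebra, a quantization of functions on $G$. At odd roots of unity over $\mathbb C$, under restrictions on the order, he proved that reduced quantum groups are matrix algebras over q-W algebras [S4, Chapter 6]. In that range the degree zero part of Theorem B is close to this result and to the work of De Concini, Kac and Procesi on regular conjugacy classes [DKP]. At even roots of unity the center was described by Tanisaki [T]. Losev, Tsymbaliuk and Vu [LTV] describe the center and study the Azumaya locus of an even subalgebra.

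Our main tool is a family of operators that satisfy $q$-Weyl relations with the non-simple root vectors. The idea of obtaining such operators from quantized matrix coefficients is due to Sevostyanov [S4]. We take matrix coefficients of powers of the operator $L=R_{21}R$. This gives relations that hold in the quantum group itself, over $\mathbb Z[v^{\pm1}]$, so they survive every specialization.

The paper is organized as follows. Section 1 collects the facts we use on quantum groups and defines the Hecke algebra. Section 2 constructs the $q$-Weyl pairs. Theorems A, B and C are proved in Sections 3, 4 and 5.

## 1. Quantum groups and Hecke algebras

### 1.1. Notation

Let $\Phi_+$ be the set of positive roots, $\alpha_i$ the simple roots and $\omega_i$ the fundamental weights. Let $Q\subset P$ be the root and weight lattices, $W$ the Weyl group and $\rho=\sum\omega_i$. Short roots have square length $2$. Put $d_\beta=(\beta,\beta)/2$, $v_\beta=v^{d_\beta}$ and $q_\beta=q^{d_\beta}$. A subscript $\alpha_i$ is abbreviated to $i$. Let $\mathcal A=\mathbb Z[v^{\pm1}]$. The symbol $v^*$ denotes an unspecified unit of $\mathcal A$, and $q^*$ its value at $v=q$.

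Number the simple roots so that the given Coxeter element is $s=s_1\cdots s_r$. Order the roots $\beta=\sum n_i\alpha_i\in\Phi_+$ by decreasing lexicographic order of the vectors $(n_1,\dots,n_r)/\operatorname{ht}\beta$. This is a normal (convex) ordering, so it comes from a reduced decomposition of the longest element $w_0$. It has the following property:
$$\text{if $i$ is the least index in the support of $\beta$, then }\ \alpha_i\le\beta<\alpha_j\ \text{ for all } j>i. \tag{1.1}$$

### 1.2. Quantum groups

We use the conventions of [J]. Let $\mathbf U$ be the quantum group over $\mathbb Q(v)$ with Chevalley generators $\dot E_i,\dot F_i$ and $K_\lambda$, $\lambda\in P$. Thus $K_\lambda\dot E_iK_\lambda^{-1}=v^{(\lambda,\alpha_i)}\dot E_i$ and
$$\Delta\dot E_i=\dot E_i\otimes1+K_{\alpha_i}\otimes\dot E_i,\qquad \Delta\dot F_i=\dot F_i\otimes K_{-\alpha_i}+1\otimes\dot F_i .$$
Lusztig's automorphisms $T_i$ define root vectors $\dot E_\beta,\dot F_\beta$. Put $E_\beta=(v_\beta-v_\beta^{-1})\dot E_\beta$, and for $\mathbf n\in\mathbb N^{\Phi_+}$ put
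$$E^{\mathbf n}=\prod_\beta E_\beta^{n_\beta},\qquad \dot E^{(\mathbf n)}=\prod_\beta\dot E_\beta^{n_\beta}/[n_\beta]_{v_\beta}!\,,$$
with the factors in increasing order. The same notation applies to $F$.

The following facts are standard; see [J, Chapters 6–8], [CP, Chapters 8, 9] and [DP, §§9, 12]. They hold over $\mathcal A$, and not only over $\mathbb C[v^{\pm1}]$, because the spans of the $E^{\mathbf n}$ and of the $F^{\mathbf n}$ are the lattices dual to Lusztig's forms under the Drinfeld pairing.

**(Q1)** The elements $\dot E^{(\mathbf n)}$ and $\dot F^{(\mathbf n)}$ are bases of Lusztig's forms $\dot U^\pm$. The monomials $F^{\mathbf m}K_\lambda E^{\mathbf n}$ are a basis of a Hopf $\mathcal A$-subalgebra $U_{\mathcal A}=U^-U^0U^+$, stable under the $T_i$. Products in decreasing order also give a basis.

**(Q2)** For $\alpha<\beta$, the element $E_\alpha E_\beta-v^{(\alpha,\beta)}E_\beta E_\alpha$ is an $\mathcal A$-combination of monomials $E^{\mathbf n}$ involving only roots strictly between $\alpha$ and $\beta$. These Levendorskii–Soibelman relations present $U^+$ as an iterated Ore extension. The monomials involving only roots $<\beta$ span a subalgebra $U^+_{<\beta}$, and likewise for $\le\beta$ and $>\beta$.

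**(Q3)** Let $I_{<\beta}$ be the augmentation ideal of $U^+_{<\beta}$. Modulo $I_{<\beta}U^0\otimes U^+$,
$$\Delta E_\beta\equiv K_\beta\otimes E_\beta+E_\beta\otimes1,\qquad \Delta x\equiv K_\mu\otimes x\quad(x\in U^+_{<\beta}\text{ of weight }\mu).$$

**(Q4)** $[U^+_\mu,U^-_{-\mu'}]\subset\sum_{\eta>0}U^-_{\eta-\mu'}U^0U^+_{\mu-\eta}$.

**(Q5)** Let $V$ be a Weyl module over $\mathcal A$ with highest weight in $Q$, and let $\pi_\eta$ be its weight projectors. The universal $R$-matrix gives elements of $\operatorname{End}V\otimes U_{\mathcal A}$,
$$R=\sum_{\eta,\mathbf n}v^*\,\pi_\eta\dot F^{(\mathbf n)}\otimes K_\eta E^{\mathbf n},\qquad R_{21}=\sum_{\eta,\mathbf n}v^*\,\pi_\eta\dot E^{(\mathbf n)}\otimes K_\eta F^{\mathbf n}.$$
They satisfy $R\Delta(x)=\Delta^{op}(x)R$, $R_{21}\Delta^{op}(x)=\Delta(x)R_{21}$ and $(\mathrm{id}\otimes\Delta)R=R_{13}R_{12}$. Hence $L=R_{21}R$ commutes with $\Delta(U_{\mathcal A})$. Writing $R=\sum a\otimes b$, the operator $\vartheta=\sum aS(b)$ is the antipode of the Drinfeld element. It acts on each weight space of $V$ by a scalar $v^*$.

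**(Q6)** Let $\gamma:U^-U^0U^+\to U^0$ be the projection given by the counits of $U^\pm$. For each dominant $\lambda$ a partial quantum trace gives a central element $C_\lambda\in U_{\mathcal A}$ of weight zero with
$$\gamma(C_\lambda)=\sum_\mu\dim V(\lambda)_\mu\,v^{2(\rho,\mu)}K_{2\mu}.$$

We put $U=U_{\mathcal A}\otimes_{\mathcal A}\Bbbk$, where $v\mapsto q$, and keep the notation $U^\pm$, $U^0$ and $U^{\le0}=U^-U^0$. Filtering by total height and using (Q2) and (Q4) shows that $U$ is a domain. The elements $\gamma(C_\lambda)$ span the algebra $\mathcal Z$ of invariants in $\Bbbk[K_{2\lambda}:\lambda\in P]$ for the dot action $w\cdot K_\lambda=q^{(\rho,w\lambda-\lambda)}K_{w\lambda}$.

### 1.3. Non-singular characters

Let $J^+\subset U^+$ be the span of the monomials $E^{\mathbf n}$ that involve a non-simple root. The next lemma is a form of Feigin's homomorphism; compare [S1, §3.2] and [E]. It holds over $\mathcal A$ and over $\Bbbk$.

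**Lemma 1.1.** *$J^+$ is a two-sided ideal. The quotient is the skew polynomial ring with relations $E_iE_j=v^{(\alpha_i,\alpha_j)}E_jE_i$ for $i<j$.*

*Proof.* A monomial on the right side of a relation (Q2) has weight $\alpha+\beta$. If it involved only simple roots, then all simple roots in the support of $\alpha$ would be $>\alpha$, contrary to (1.1). So sending the non-simple root vectors to zero respects all the relations. ∎

Choose $\nu_i\in P$ with
$$(\nu_j,\alpha_i)-(\nu_i,\alpha_j)=(\alpha_i,\alpha_j)\qquad(i<j). \tag{1.2}$$
For example, $\nu_j=\sum_{i<j}\langle\alpha_j,\alpha_i^\vee\rangle\omega_i$ is a solution. These are the integral solutions of the equations defining the Coxeter realization in [S1, §3.2]. Note that (1.2) implies
$$(\nu_i,Q)\subset d_i\mathbb Z. \tag{1.3}$$

Extend $\alpha_i\mapsto\nu_i$ to a linear map $\nu:Q\to P$, and put
$$A=\bigoplus_\mu U^+_\mu K_{\nu(\mu)},\qquad J=\bigoplus_\mu J^+_\mu K_{\nu(\mu)},\qquad e_\beta=E_\beta K_{\nu(\beta)} .$$
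The algebra $A$ is an iterated Ore extension, hence Noetherian. By Lemma 1.1 and (1.2), $A/J$ is the commutative polynomial ring $\Bbbk[e_1,\dots,e_r]$.

A *non-singular character* is a character of $A$ that vanishes on $J$ and is nonzero on each $e_i$. When $A$ is generated by the $e_i$, this is the definition of [S1]. We fix such a character $\chi$ and put $c_i=\chi(e_i)$. For $\lambda\in P$ let $\chi_\lambda$ be the non-singular character with $\chi_\lambda(e_i)=q^{-(\lambda,\alpha_i)}c_i$.

Let $A_{<\beta}\subset A$ correspond to $U^+_{<\beta}$, and put $J_{<\beta}=J\cap A_{<\beta}$. For an $A$-module $M$ let $M_{<\beta}$ be the subspace killed by $J_{<\beta}$. We use the same notation with $\le\beta$. These subspaces form a descending chain from $M$ to the subspace $M^J$ killed by $J$.

**Lemma 1.2.** *If $\beta$ is simple, then $AJ_{\le\beta}=AJ_{<\beta}$. Otherwise right multiplication by $e_\beta$ gives an exact sequence*
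$$0\to A/AJ_{<\beta}\to A/AJ_{<\beta}\to A/AJ_{\le\beta}\to0 .$$
*In the second case $e_\beta$ preserves $M_{<\beta}$, and its kernel there is $M_{\le\beta}$.*

*Proof.* For homogeneous $a\in A_{<\beta}$, (Q2) gives $ae_\beta=q^*e_\beta a+a'$ with $a'\in A_{<\beta}$. If $a\in J$, then $a'\in J$. Hence $A_{\le\beta}J_{<\beta}=\bigoplus_nJ_{<\beta}e_\beta^n$ is a two-sided ideal of $A_{\le\beta}=\bigoplus_nA_{<\beta}e_\beta^n$.

For simple $\beta$ this ideal is $J_{\le\beta}$. For non-simple $\beta$, right multiplication by $e_\beta$ on the quotient is injective with cokernel $A_{\le\beta}/J_{\le\beta}$. Now induce to $A$, which is a free right $A_{\le\beta}$-module. The last assertion follows by applying $\operatorname{Hom}_A(-,M)$. ∎

### 1.4. The Hecke algebra

Let $Y=Y_\chi=U\otimes_A\Bbbk_\chi$, with generator $\mathbf 1$. Multiplication gives $U=U^{\le0}\otimes A$, so we identify $Y$ with $U^{\le0}$. Since $U$ is free over $A$, induction carries a projective resolution of $\Bbbk_\chi$ to one of $Y$. Therefore the Hecke algebra of [S1, Chapter 2] is
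$$Hk^*=Hk^*(U,A,\chi)=\operatorname{Ext}_U^*(Y,Y)=\operatorname{Ext}^*_A(\Bbbk_\chi,Y),$$
with the Yoneda product.

Write $\operatorname{Wh}(M)=\operatorname{Hom}_A(\Bbbk_\chi,M)$ for the space of Whittaker vectors. Then $Hk^0=\operatorname{Wh}(Y)$, and the Whittaker model of the center is the image of $\rho_\chi:z\mapsto z\mathbf 1$.

Call a $U$-module *admissible* if it is a union of finite-dimensional $A$-submodules whose composition factors are non-singular characters.

**Lemma 1.3.** *$Y$ is admissible, and its composition factors over $A$ have the form $\chi_\lambda$.*

*Proof.* Filter $Y$ by the height of the weight in $U^-$. Let $a\in A$ have weight $\mu$, and let $y\in U^-_{-\eta}$. By (Q4), modulo lower terms,
$$a\,yK_\lambda\mathbf 1\equiv q^{-(\nu(\mu),\eta)-(\lambda,\mu)}\chi(a)\,yK_\lambda\mathbf 1 .$$
By (1.3) this character has the form $\chi_{\lambda'}$. Since $A$ is Noetherian, every finitely generated $A$-submodule of $Y$ is therefore finite-dimensional. ∎

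## 2. Powers of the $L$-operator

In this section we construct an operator conjugate to each non-simple root vector. We need a known property of Coxeter elements.

**Lemma 2.1** ([YZ, Proposition 1.3]). *For each fundamental weight $\omega$ there is $m\geq1$ such that $\omega>s\omega>\dots>s^m\omega=w_0\omega$.*

*Proof.* The roots $\delta_j=(1-s)\omega_j=s_1\cdots s_{j-1}\alpha_j$ are linearly independent, so $1-s$ is invertible. They are exactly the positive roots made negative by $s^{-1}$. The $s$-orbit of $\delta=(1-s)\omega$ sums to zero, so there is a least $m$ with $s^m\delta<0$. Then $s^m\delta=-\delta_j$ for some $j$, and $s^m\omega=-\omega_j$ is antidominant. Finally $s^k\omega-s^{k+1}\omega=s^k\delta>0$ for $k<m$. ∎

**Proposition 2.2.** *Let $\beta\in\Phi_+$ and $p=v_\beta^{-2}$. There are elements $D,b\in U_{\mathcal A}$, with $D$ homogeneous of some weight $\sigma$, such that:*

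1. *$xD=v^{(\sigma,\mu)}Dx$ for all $x\in U^+_\mu$;*
2. *$xb=v^{(\sigma-\beta,\mu)}bx$ for all $x\in U^+_{<\beta}$ of weight $\mu$;*
3. *$v^{-(\sigma,\beta)}E_\beta b-p\,bE_\beta=(1-p)D$;*
4. *$D\equiv v^*K_\kappa E_1^{a_1}\cdots E_r^{a_r}$ modulo $U_{\mathcal A}J^+$, for some $\kappa\in P$ and $a_i\geq0$.*

*Proof. Step 1: construction.* Let $i$ be the least index in the support of $\beta$. Choose $n\ge\operatorname{ht}\beta$ with $n\omega_i\in Q$. Let $V$ be the Weyl module with lowest weight $\lambda_-=-n\omega_i$ and highest weight $\lambda=w_0\lambda_-$. Let $\mathbf x_\pm$ generate the highest and lowest weight spaces, so that $V=\dot U^+\mathbf x_-$. By Lemma 2.1, $\lambda>s\lambda>\dots>s^m\lambda=\lambda_-$ for some $m$.

For $\xi\in V^*$ put
$$\theta(\xi)=(\xi\otimes\mathrm{id})\bigl(L^m(\mathbf x_+\otimes1)\bigr)\in U_{\mathcal A}.$$
For $x\in U^+_\mu$ we have $\Delta(x)(\mathbf x_+\otimes1)=v^{(\lambda,\mu)}\mathbf x_+\otimes x$. Since $L^m$ commutes with $\Delta(x)$,
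$$v^{(\lambda,\mu)}\theta(\xi)\,x=\sum x_{(2)}\,\theta(\xi\circ x_{(1)}). \tag{2.1}$$
Let $\xi_-$ be the coefficient of $\mathbf x_-$. Put $D=\theta(\xi_-)$, which has weight $\sigma=\lambda-\lambda_-$. Then (2.1) gives (1).

Let $\phi:\dot U^+\to\mathcal A$ be the coefficient of $\dot E_\beta$ in the basis $\dot E^{(\mathbf n)}$. The factorization $\mathbf U^+=\mathbf U^+_{<\beta}\otimes\mathbb Q(v)[E_\beta]\otimes\mathbf U^+_{>\beta}$ shows that $\phi$ kills $I_{<\beta}\mathbf U^+$, and that it kills $\mathbf U^+E_\alpha$ for $\alpha>\beta$.

The annihilator of $\mathbf x_-$ in $\mathbf U^+$ is $\mathbf U^+E_i^{n+1}+\sum_{j\ne i}\mathbf U^+E_j$. Only the terms with $j>i$ contribute in weight $\beta$, and for those $\alpha_j>\beta$ by (1.1). Hence $\xi'(y\mathbf x_-)=\phi(y)$ defines an element $\xi'\in V^*$, supported in weight $\lambda_-+\beta$, with
$$\xi'\circ I_{<\beta}=0,\qquad \xi'\circ E_\beta=(v_\beta-v_\beta^{-1})\xi_- .$$
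By (2.1) and (Q3), the element $\theta(\xi')$ satisfies (2) and
$$v^{(\lambda,\beta)}\theta(\xi')E_\beta=v^{(\lambda_-+\beta,\beta)}E_\beta\,\theta(\xi')+(v_\beta-v_\beta^{-1})D .$$
So $b=-v^{(\lambda,\beta)}v_\beta\,\theta(\xi')$ satisfies (2) and (3).

*Step 2: a formula for $R$.* To prove (4) we may work over $\mathbb Q(v)$, because $\mathbf UJ^+\cap U_{\mathcal A}=U_{\mathcal A}J^+$ by (Q1). Let $M=\mathbf U/\mathbf UJ^+$.

In any Hopf algebra $1\otimes y=\sum(S(y_{(1)})\otimes1)\Delta(y_{(2)})$. Apply this to the second factor of $R=\sum x\otimes y$ and use $(\mathrm{id}\otimes\Delta)R=R_{13}R_{12}$. The result is $R=\sum(x\vartheta\otimes1)\Delta(y)$. Therefore, if $\mathbf y\in V\otimes M$ is killed by $\Delta(J^+)$,
$$R\mathbf y=\sum_{\eta,\;k_1,\dots,k_r}v^*\bigl(\pi_\eta\dot F_1^{(k_1)}\cdots\dot F_r^{(k_r)}\vartheta\otimes1\bigr)\,\Delta\bigl(K_\eta E_1^{k_1}\cdots E_r^{k_r}\bigr)\mathbf y. \tag{2.2}$$

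*Step 3: leading coefficients.* For an extremal weight $\mu$ let $\mathbf x_\mu$ generate the $\mathcal A$-module $V_\mu$, and let $V[\mu]=\mathbf U^+\mathbf x_\mu$ be the Demazure module. All its weights are $\ge\mu$.

Suppose $k=\langle\mu,\alpha_j^\vee\rangle\ge0$. Then $\dot F_j^{(k)}\mathbf x_\mu=v^*\mathbf x_{s_j\mu}$. The space $V[s_j\mu]$ contains $V[\mu]$, and it is stable under $F_j$ because $F_j\mathbf x_{s_j\mu}=0$. No $\mu+t\alpha_j$ with $t>0$ is a weight of $V$. So for a weight vector $\mathbf x\in V[\mu]$, the vector $\dot F_j^{(k')}\mathbf x$ can be nonzero of weight $s_j\mu$ only if $k'=k$ and $\mathbf x$ has weight $\mu$.

Now let $\mu$ be extremal with $\mu-s\mu=\sum n_j\alpha_j$ and all $n_j\ge0$. Then $n_j=\langle s_{j+1}\cdots s_r\mu,\alpha_j^\vee\rangle$, so the preceding paragraph applies to each reflection in turn. Let $\mathbf y\in V[\mu]\otimes M$ be killed by $\Delta(J^+)$, and let $y_\mu\in M$ be its coefficient at $\mathbf x_\mu$.

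By (2.2), $R\mathbf y\in V[s\mu]\otimes M$. Only the term with $\eta=s\mu$ and $k_j=n_j$ contributes to the coefficient at $\mathbf x_{s\mu}$, which is $v^*K_{s\mu}E_1^{n_1}\cdots E_r^{n_r}y_\mu$. The operator $R_{21}$ preserves $V[s\mu]\otimes M$ and multiplies this coefficient by $v^*K_{s\mu}$. Thus $L\mathbf y\in V[s\mu]\otimes M$ has coefficient
$$v^*K_{2s\mu}E_1^{n_1}\cdots E_r^{n_r}\,y_\mu$$
at $\mathbf x_{s\mu}$, and $L\mathbf y$ is again killed by $\Delta(J^+)$.

Apply this $m$ times, starting from $\mathbf x_+\otimes1$, and reorder the factors using Lemma 1.1. This gives (4). ∎

We now specialize $v$ to $q$.

**Lemma 2.3.** *$D$ acts bijectively on every admissible module.*

*Proof.* By (4), an element of the form $D_0=v^*K_{\kappa'}D$ is congruent to $e^{\mathbf a}=e_1^{a_1}\cdots e_r^{a_r}$ modulo $U_{\mathcal A}J$. By (1) there is a linear function $t$ with $xD_0=v^{t(\mu)}D_0x$ for all $x\in A$ of weight $\mu$. Reducing modulo $U_{\mathcal A}J$, where the $e_i$ commute, gives $t=0$. So $D_0$ commutes with $A$.

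Let $X\ne0$ be a finite-dimensional $A$-submodule of an admissible module. It contains an eigenvector for a non-singular character $\chi'$, on which $D_0$ acts by $c=\chi'(e^{\mathbf a})\ne0$. Then $(D_0-c)X$ is an $A$-submodule of smaller dimension. By induction $X$ is killed by a polynomial in $D_0$ with nonzero constant term. Hence $D_0$ is bijective, and so is $D$. ∎

**Corollary 2.4.** *Let $M$ be admissible, $\beta$ non-simple and $p=q_\beta^{-2}$. The operator $f_\beta=D^{-1}b$ is natural in $M$, preserves $M_{<\beta}$ and satisfies*
$$E_\beta f_\beta^n=p^nf_\beta^nE_\beta+(1-p^n)f_\beta^{n-1}\qquad(n\geq1). \tag{2.3}$$
*If $p,p^2,\dots,p^n\ne1$, then $f_\beta^j$ is injective on $M_{\le\beta}$ for $j\le n$, and*
$$\ker\bigl(E_\beta^{n+1}|_{M_{<\beta}}\bigr)=\bigoplus_{j=0}^nf_\beta^jM_{\le\beta}. \tag{2.4}$$

*Proof.* By (1) and (2), $f_\beta$ commutes up to scalars with the homogeneous elements of $U^+_{<\beta}$, so it preserves $M_{<\beta}$. Properties (1) and (3) give (2.3) for $n=1$, and the general case follows by induction.

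The space $M_{<\beta}$ is $U^0$-stable, so by Lemma 1.2 the kernel of $E_\beta$ on it is $M_{\le\beta}$. For $x$ in this kernel, $E_\beta^jf_\beta^jx=(1-p)\cdots(1-p^j)x$. This gives (2.4) by induction on $n$. ∎

## 3. The Hecke algebra away from roots of unity

In this section $q$ is not a root of unity. We first show that the non-simple roots contribute no cohomology.

**Proposition 3.1.** *Let $M$ be admissible. Then $\operatorname{Ext}^n_A(A/J,M)=0$ for $n>0$. Consequently the natural map*
$$\operatorname{Ext}^*_{A/J}(\Bbbk_\chi,M^J)\to\operatorname{Ext}^*_A(\Bbbk_\chi,M)$$
*is an isomorphism.*

*Proof.* For non-simple $\beta$ the operator $E_\beta$ is locally nilpotent on $M$. By (2.4), $M_{<\beta}=\bigoplus_{j\ge0}f_\beta^jM_{\le\beta}$. By (2.3), $E_\beta$ is surjective on $M_{<\beta}$, and hence so is $e_\beta$.

The long exact sequences of Lemma 1.2 now show, by induction on $\beta$, that $\operatorname{Ext}_A^{>0}(A/AJ_{\le\beta},M)=0$. For the last root $J_{\le\beta}=J$. The second assertion follows from the change of rings spectral sequence. ∎

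It remains to find $Y^J$.

**Lemma 3.2.** *Let $\psi$ be any character of $A$, and identify $U\otimes_A\Bbbk_\psi$ with $U^{\le0}$. Then $\gamma$ is injective on the space of vectors on which $A$ acts by $\psi$.*

*Proof.* Let $x\in U^{\le0}$ be a nonzero vector of this kind, and let $C'_\lambda\in U^{\le0}$ represent $C_\lambda\mathbf 1$. The element $C_\lambda-C'_\lambda\in U\ker\psi$ kills $x\mathbf 1$. Hence $C'_\lambda x=xC'_\lambda$ in $U^{\le0}$.

The weight zero component of $C'_\lambda$ is $\gamma(C_\lambda)$. So a nonzero component $x_{-\mu}$ of $x$ with $\operatorname{ht}\mu$ minimal commutes with $\gamma(C_\lambda)$. This forces $q^{2(\lambda,\mu)}=1$ for every dominant $\lambda$. Therefore $\mu=0$ and $\gamma(x)\ne0$. ∎

**Proposition 3.3.** *The map $\rho_\chi:Z\to\operatorname{Wh}(Y)$ is bijective, and $Y^J=\bigoplus_{\lambda\in P}K_\lambda Z\mathbf 1$.*

*Proof. Injectivity.* Let $0\ne z\in Z$. It has weight zero, so $\gamma\rho_\chi(z)=\gamma(z)$. Write $z=\sum y_aa$, where $a$ runs over a homogeneous basis of $A$ and $y_a\in U^{\le0}$. Let $h$ be the least height of an $a$ with $y_a\ne0$.

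For $x\in A$ of positive height, $xz=zx$ involves only basis elements of height $>h$. So the $y_a$ with $\operatorname{ht}a=h$ satisfy the hypothesis of Lemma 3.2 for the trivial character. They have weight $-\operatorname{wt}a$, so $h=0$ and $\gamma(z)\ne0$.

*Surjectivity.* Fix $i$ and write $Y=Y_i\oplus Y_i'$. Here $Y_i$ is spanned by the $F_i^nK_\lambda\mathbf 1$, and $Y_i'$ is the sum of the $U^-_{-\mu}U^0\mathbf 1$ with $\mu\notin\mathbb N\alpha_i$. Both summands are $e_i$-stable by (Q4), and $\gamma$ kills $Y_i'$.

The Casimir element $\Omega_i=F_iE_i+q_iK_{\alpha_i}+q_i^{-1}K_{-\alpha_i}$ commutes with $E_i$, $F_i$ and $U^0$. By triangularity in the degree of $F_i$, the vectors $K_\lambda\Omega_i^n\mathbf 1$ form a basis of $Y_i$. In this basis $e_i$ is diagonal, with eigenvalues $q^{-(\lambda,\alpha_i)}c_i$.

Hence for $x\in\operatorname{Wh}(Y)$ the element $\gamma(x)$ is a combination of the elements
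$$K_\lambda\,(q_iK_{\alpha_i}+q_i^{-1}K_{-\alpha_i})^n,\qquad(\lambda,\alpha_i)=0 .$$
These are invariant under the dot action of $s_i$, and they involve only $K_\mu$ with $\langle\mu,\alpha_i^\vee\rangle$ even. Since $i$ is arbitrary, $\gamma(x)\in\mathcal Z$. By (Q6) and Lemma 3.2, $x\in\rho_\chi(Z)$.

*The space $Y^J$.* By Lemma 1.3, $Y^J$ is the direct sum of the generalized eigenspaces $G_\lambda$ for the distinct characters $\chi_\lambda$, and $G_\lambda=K_\lambda G_0$. Suppose $G_0\ne\operatorname{Wh}(Y)$. Then there is $x\in G_0\setminus\operatorname{Wh}(Y)$ such that $x_i=(e_i-c_i)x\in\operatorname{Wh}(Y)$ for all $i$.

The component of $x_i$ in $Y_i$ lies in both the kernel and the image of the diagonalizable operator $e_i-c_i$, so it is zero. Thus $\gamma(x_i)=0$, and $x_i=0$ by Lemma 3.2. This contradicts the choice of $x$. ∎

*Proof of Theorem A.* Over the polynomial ring $A/J$ we have $\operatorname{Ext}^*(\Bbbk_\chi,\Bbbk_{\chi_\lambda})=0$ for $\lambda\ne0$, and $\operatorname{Ext}^*(\Bbbk_\chi,\Bbbk_\chi)=\bigwedge(\Bbbk^r)$. By Propositions 3.1 and 3.3, the map
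$$Z\otimes\operatorname{Ext}^*_{A/J}(\Bbbk_\chi,\Bbbk_\chi)\to\operatorname{Ext}^*_U(Y,Y),\qquad z\otimes\xi\mapsto z\cdot(U\otimes_A\xi), \tag{3.1}$$
is bijective. It is multiplicative because induction is an exact functor and the Yoneda product is $Z$-bilinear. ∎

**Remark 3.4.** Non-singularity cannot be dropped. If $c_j=0$, then $K_{\omega_j}\mathbf 1$ is a Whittaker vector. It does not come from $Z$, since $K_{\omega_j}\notin\mathcal Z=\gamma(Z)$.

## 4. The Hecke algebra at roots of unity

Now let $q$ be a root of unity; the values $q=\pm1$ are allowed. Let $\ell_\beta$ be the order of $q_\beta^2$, and let $m_i\in\{\ell_i,2\ell_i\}$ be the order of $q_i$. These numbers are nonzero in $\Bbbk$. The lattice
$$Q^*=\{\eta\in Q:\ q^{2(\eta,\lambda)}=1\text{ for all }\lambda\in P\}=\bigoplus_i\mathbb Z\,\ell_i\alpha_i$$
contains every $\ell_\beta\beta$.

### 4.1. Central elements

Grade $U$ by $Q\times P/2P$, giving $U^+_\mu$, $U^-_{-\mu}$ and $K_\lambda$ the degrees $(\mu,0)$, $(-\mu,\mu)$ and $(0,\lambda)$. The automorphism $T_i$ acts on both components of the degree by $s_i$.

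**Lemma 4.1.** *If $y$ has degree $(\mu,\kappa)$, then*
$$E_\beta^{\ell_\beta}y=q^{(\ell_\beta\beta,\,\mu+\kappa)}\,yE_\beta^{\ell_\beta},\qquad F_\beta^{\ell_\beta}y=q^{(\ell_\beta\beta,\,\kappa)}\,yF_\beta^{\ell_\beta}. \tag{4.1}$$
*Both factors are signs.*

*Proof.* Using the $T_i$, we may assume $\beta=\alpha_i$. Put $X=E_i^{\ell_i}$ and $K=K_{\ell_i\alpha_i}$. The $q$-binomial formula gives $\Delta X=X\otimes1+K\otimes X$. Also $X$ acts by zero on each $V\otimes\Bbbk$, since it equals $\prod_{j=1}^{\ell_i}(q_i^j-q_i^{-j})$ times a divided power. So (Q5) gives
$$R\,(K\otimes X)=(1\otimes X)R,\qquad R_{21}(1\otimes X)=(K\otimes X)R_{21}.$$

For $V$ of sufficiently large highest weight, any given $E^{\mathbf n}$ is a matrix entry of $R$ up to a factor $q^*K_\eta$. The same holds for $F^{\mathbf n}$ and $R_{21}$. Comparing entries, we find that $Xx=q^{(\ell_i\alpha_i,\mu)}xX$ for $x\in U^+_\mu$, and that $X$ commutes with $U^-$. This proves the first formula. The second follows in the same way from $\Delta F_i^{\ell_i}=F_i^{\ell_i}\otimes K^{-1}+1\otimes F_i^{\ell_i}$. ∎

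For non-simple $\beta$ write $\ell_\beta\beta=\sum n_i\alpha_i$, so that $\ell_i\mid n_i$, and put $u_\beta=E_1^{n_1}\cdots E_r^{n_r}$. Define
$$g_i=e_i^{m_i}-c_i^{m_i},\qquad g_\beta=u_\beta E_\beta^{\ell_\beta}\quad(\beta\text{ non-simple}). \tag{4.2}$$
By Lemma 4.1 and (1.3), these $N$ elements are central. They kill $\mathbf 1$, and hence $Y$. Put $\bar U=U/(g_\beta:\beta\in\Phi_+)$ and
$$d=\prod_{i=1}^rm_i\prod_{\beta\text{ non-simple}}\ell_\beta. \tag{4.3}$$

**Lemma 4.2.** *The elements $g_\beta$, with the simple roots taken first, form a regular sequence in $U$. For non-simple $\beta$, the element $u_\beta$ is invertible in $\bar U$ and $E_\beta^{\ell_\beta}=0$ in $\bar U$.*

*Proof.* Multiplication identifies $U$ with $U^{\le0}\otimes\bigotimes_\beta\Bbbk[e_\beta]$. The central element $g_i$ acts by multiplication in the factor $\Bbbk[e_i]$. So $g_1,\dots,g_r$ is a regular sequence, and the quotient has a basis of monomials in which the exponent of $e_i$ is less than $m_i$.

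In this quotient the $E_i$ are invertible. Each remaining $g_\beta$ is therefore a unit times $e_\beta^{\ell_\beta}$. By Lemma 4.1, right multiplication by $e_\beta^{\ell_\beta}$ raises the exponent of $e_\beta$ in a basis monomial by $\ell_\beta$, up to a nonzero scalar. The assertions follow. ∎

**Proposition 4.3.** *For every $\bar U$-module $M$ there is a natural isomorphism of vector spaces $M\cong\operatorname{Wh}(M)^{\oplus d}$. Consequently $\bar U\cong Y^{\oplus d}$ as left modules.*

*Proof.* The algebra $A$ acts on $M$ through its finite-dimensional quotient $\bar A$ by the $g_i$ and the non-simple $e_\beta^{\ell_\beta}$. Let $X$ be a nonzero $\bar A$-module. Each non-simple $e_\beta$ is nilpotent on $X$, so $X^J\ne0$ by Lemma 1.2. On $X^J$ the $e_i$ commute, and they are diagonalizable with eigenvalues in $c_iq_i^{\mathbb Z}$.

It follows that $M$ is admissible and that
$$M^J=\bigoplus_\lambda K_\lambda\operatorname{Wh}(M),\qquad \lambda=\sum\lambda_i\omega_i,\quad0\le\lambda_i<m_i .$$
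For non-simple $\beta$, formula (2.4) with $n=\ell_\beta-1$ gives $M_{<\beta}=\bigoplus_{j<\ell_\beta}f_\beta^jM_{\le\beta}$. Combining these decompositions proves the first assertion.

The functors $M\mapsto M$ and $\operatorname{Wh}$ are represented by $\bar U$ and $Y$. So the second assertion follows from Yoneda's lemma. ∎

### 4.2. The degree of the quantum group

At odd roots of unity over $\mathbb C$ the next lemma goes back to De Concini and Kac; see [DP]. We give a proof that works for all orders and characteristics.

**Lemma 4.4.** *Let $\Bbbk$ be algebraically closed. Then $U$ is a finite $Z$-module of rank at most $d^2$.*

*Proof.* Let $\mathcal N$ be the subalgebra spanned by the monomials
$$\prod F_\beta^{\ell_\beta a_\beta}\;K_\lambda\;\prod E_\beta^{\ell_\beta b_\beta}.$$
Then $U$ is free over $\mathcal N$ of rank $\prod_\beta\ell_\beta^2$. The exponents $(a,\lambda,b)$ form a cone $\Gamma^+$ in the lattice $\Gamma=\mathbb Z^N\times P\times\mathbb Z^N$.

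By (4.1), each such monomial commutes with the elements of degree $(\mu,\kappa)$ up to a factor $q^{(\lambda',\mu)+(\eta,\kappa)}$. Here $\lambda'\in P$ and $\eta\in Q^*$ depend linearly on the exponents. There are at most $\prod m_i\cdot\prod(m_i/\ell_i)$ characters of $Q\times P/2P$ of this form. Let $\Gamma_0\subset\Gamma$ be the sublattice on which the character is trivial.

The monomials with exponents in $\Gamma_0\cap\Gamma^+$ span a central subalgebra $Z_0$. It is isomorphic to the semigroup algebra of $\Gamma_0\cap\Gamma^+$, so it is a normal affine domain. The algebra $U$ is finite over $Z_0$, and
$$\operatorname{rank}_{Z_0}U=[\Gamma:\Gamma_0]\prod_\beta\ell_\beta^2\le d^2\prod_i\ell_i .$$
It remains to show that $\operatorname{rank}_{Z_0}Z\ge\prod\ell_i$. Since $Z_0$ is normal, this rank bounds the number of points in any fiber of $\operatorname{Spec}Z\to\operatorname{Spec}Z_0$.

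The restriction of $\gamma$ to $Z$ is multiplicative. Its image on $Z_0$ is spanned by the $K_\lambda$ with $\lambda\in P_0=\bigoplus\mathbb Zm_i\omega_i$. Fix a character $t$ of $P$, and let $\tau$ run over the characters of $P/P_0$. The characters $(t\tau)\circ\gamma$ of $Z$ then all lie in one fiber.

By (Q6), such a character determines the dot orbit of $t\tau|_{2P}$. For generic $t$, two of the characters $t\tau|_{2P}$ lie in the same orbit only if they are equal. There are $\prod\ell_i$ distinct restrictions $\tau|_{2P}$, which gives the required number of points. ∎

### 4.3. Proof of Theorem B

By Lemma 4.2, the Koszul complex $U\otimes\bigwedge(\Bbbk^N)$ on the $g_\beta$ is a free resolution of $\bar U$. Right multiplications by elements of $U$ and contractions of the exterior algebra are commuting chain operators on it. They give an isomorphism of graded $Z$-algebras
$$\operatorname{Ext}^*_U(\bar U,\bar U)\cong\operatorname{End}_U(\bar U)\otimes\textstyle\bigwedge(\Bbbk^N).$$
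By Proposition 4.3, $Y$ is a direct summand of $\bar U$. Multiplying on both sides by the corresponding idempotent gives
$$Hk^*\cong Hk^0\otimes\textstyle\bigwedge(\Bbbk^N). \tag{4.4}$$
The same proposition gives $\bar U^{op}\cong\operatorname{Mat}_d(Hk^0)$.

It remains to prove that $\bar Z\to Hk^0$ is an isomorphism. For this we may assume that $\Bbbk$ is algebraically closed. We use the following standard theorem [BG, Theorems I.13.5 and III.1.6]. Suppose a prime affine algebra is finite of rank $n^2$ over its center. Then its simple modules have dimension at most $n$, and the algebra is Azumaya at the central character of any simple module of dimension $n$.

Let $\mathfrak m\subset Z$ be a maximal ideal containing all the $g_\beta$. By Proposition 4.3, a simple $U/\mathfrak mU$-module has dimension at least $d$. By Lemma 4.4 and the theorem just quoted, $U_{\mathfrak m}$ is Azumaya of rank $d^2$ over $Z_{\mathfrak m}$.

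Thus $\bar U$ is locally free of rank $d^2$ over $\bar Z$, and so $Hk^0$ is locally free of rank one. A unital $\bar Z$-algebra that is locally free of rank one equals $\bar Z$. ∎

**Corollary 4.5.** *Let $\Bbbk$ be algebraically closed. The simple $U$-modules containing a Whittaker vector of type $\chi$ correspond bijectively to the maximal ideals of $\bar Z$. Each has dimension $d$, and its Whittaker vector is unique up to a scalar.*

*Proof.* By Proposition 4.3 these are exactly the simple modules over $\bar U\cong\operatorname{Mat}_d(\bar Z)$. ∎

## 5. The Whittaker model of the derived center

The functor $-\otimes_UY$ gives a homomorphism of graded algebras $HH^*(U)\to Hk^*$, equal to $\rho_\chi$ in degree zero. It sends the class of a derivation $\partial$ to the extension $Y[\epsilon]/(\epsilon^2)$, on which $x\in U$ acts by $x+\epsilon\,\partial(x)$.

By Theorems A and B, the algebra $Hk^*$ is generated by $\rho_\chi(Z)$ and $Hk^1$. So Theorem C follows once we show that the classes of derivations generate the $Z$-module $Hk^1$.

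*Proof of Theorem C.* Suppose first that $q$ is not a root of unity. Let $\partial_i$ multiply an element of weight $\sum n_j\alpha_j$ by $n_i$. The corresponding extension is induced from the $A/J$-module $\Bbbk[\epsilon]/(\epsilon^2)$, on which $e_j$ acts by $c_j(1+\delta_{ij}\epsilon)$. These modules give a basis of $\operatorname{Ext}^1_{A/J}(\Bbbk_\chi,\Bbbk_\chi)$, and (3.1) finishes this case.

Now let $q$ be a root of unity, with all $2d_i$ nonzero in $\Bbbk$. We may assume that $\Bbbk$ is algebraically closed. The isomorphism $Hk^1\cong\bar Z^N$ from (4.4) records the action of the $g_\beta$ on an extension. So it sends the class of $\partial$ to $(\partial g_\beta)_\beta$.

*Step 1: derivations from the deformation.* Specialize $U_{\mathcal A}$ at $v=q(1+\epsilon)\in\Bbbk[\epsilon]/(\epsilon^2)$. For $z\in Z$ with a lift $\tilde z$, the formula $[\tilde z,\tilde x]=\epsilon\,\partial_z(x)$ defines a derivation of $U$, as in [DP]. For central $z,z'$ we have $\partial_z(z')=-\partial_{z'}(z)$. We lift the $g_\beta$ by the formulas (4.2).

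Suppose the classes of the $\partial_z$ do not generate $\bar Z^N$. Then there are a maximal ideal $\mathfrak m\subset Z$ containing the $g_\beta$ and scalars $a_\beta$, not all zero, with $\sum a_\beta\partial_z(g_\beta)\in\mathfrak m$ for all $z$. The derivation $\partial=\sum a_\beta\partial_{g_\beta}$ then maps $Z$ into $\mathfrak m$. It therefore induces a derivation of $U/\mathfrak mU=\operatorname{Mat}_d(\Bbbk)$, which is necessarily inner. Hence
$$\operatorname{tr}\bigl(y\,\partial(x)\bigr)=0\quad\text{for all commuting }x,y\in\operatorname{Mat}_d(\Bbbk). \tag{5.1}$$

*Step 2: a vanishing rule.* Let $\alpha$ be non-simple, and suppose $x\in U_{\mathcal A}$ satisfies $E_\alpha x=v^txE_\alpha$. Then
$$[\tilde g_\alpha,x]=(v^{t\ell_\alpha}u_\alpha x-xu_\alpha)E_\alpha^{\ell_\alpha}.$$
The left side vanishes at $\epsilon=0$, and $U$ is a domain. So the first factor on the right is divisible by $\epsilon$. By Lemma 4.2,
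$$\partial_{g_\alpha}(x)\in UE_\alpha^{\ell_\alpha}\subset\mathfrak mU. \tag{5.2}$$

*Step 3: simple roots.* Take $x=K_{\omega_i}$. By (5.2) and a direct computation, $\partial(x)=-a_im_id_ic_i^{m_i}x$ in $\operatorname{Mat}_d(\Bbbk)$. Since $d\ne0$ in $\Bbbk$, formula (5.1) with $y=x^{-1}$ gives $a_i=0$.

*Step 4: non-simple roots.* Let $\beta$ be the largest root with $a_\beta\ne0$. By Step 3 it is non-simple. Take $D$ and $b$ from Proposition 2.2, and write $E=E_\beta$, $u=u_\beta$, $\ell=\ell_\beta$ and $t=(\sigma,\beta)$. By (5.2), modulo $\mathfrak mU$ we have $\partial(D)=0$ and $\partial(b)=a_\beta\partial_{g_\beta}(b)$.

Properties (1) and (3) of Proposition 2.2 give, by induction,
$$v^{-t\ell}E^\ell b=p^\ell bE^\ell+(1-p^\ell)DE^{\ell-1},\qquad\text{where }1-p^\ell=2d_\beta\ell\,\epsilon .$$
Therefore
$$[\tilde g_\beta,b]=(v^{t\ell}p^\ell ub-bu)E^\ell+2d_\beta\ell\,\epsilon\,q^{t\ell}\,uDE^{\ell-1}.$$
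As in Step 2, the first bracket vanishes at $\epsilon=0$. Since $q^{t\ell}=\pm1$, this says that $ub=q^{t\ell}bu$ in $U$. Also $uD=q^{t\ell}Du$ by property (1). So in $\operatorname{Mat}_d(\Bbbk)$ the invertible element $u$ commutes with $f=D^{-1}b$, and
$$\partial(f)=2d_\beta\ell\,a_\beta\,uE^{\ell-1}.$$
Formula (5.1) with $x=f$ and $y=f^{\ell-1}u^{-1}$ now gives $\operatorname{tr}(f^{\ell-1}E^{\ell-1})=0$.

On the other hand, $E^\ell=0$ and (2.3) give $\Bbbk^d=\bigoplus_{j<\ell}f^j\ker E$, as in the proof of (2.4). Each summand has dimension $d/\ell$. The operator $f^{\ell-1}E^{\ell-1}$ kills all summands but the last, on which it acts by $\prod_{0<j<\ell}(1-q_\beta^{-2j})=\ell$. Its trace is therefore $d$, which is nonzero in $\Bbbk$. This contradiction completes the proof. ∎
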